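\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline Q}
\newcommand{\gb}{\overline g}
\newcommand{\Tb}{\overline T}
\newcommand{\et}{\widetilde\eta}
\newcommand{\Os}{\mathcal O_*}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Exponential Forgetting is Necessary and Sufficient for Uniform Stability of Particle Approximations of the Filter Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
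Online maximum likelihood estimation in a state-space model requires the derivative of the optimal filter with respect to the model parameters. Del Moral, Doucet and Singh bounded the $\mathbb L_r$ error and the asymptotic variance of an $\mathcal O(N^2)$ particle approximation of this derivative, uniformly in time. They assumed bounded scores and two-sided bounds on the transition density and the likelihood. We determine exactly when their conclusions hold. Under a drift condition, which is automatic when the likelihood has two-sided bounds, each conclusion is equivalent to exponential forgetting of the exact filter, and also to forgetting at rate $o(1/n)$. No upper or lower bound on the transition density is assumed, even locally. The state space may be non-compact, and the scores and test functions may be unbounded. There is no intermediate regime: the worst-case error over time is either $\mathcal O(N^{-1/2})$ or bounded away from zero. The $\mathbb L_r$ bounds also hold for a variant whose cost per time step is $\mathcal O(N)$.

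\emph{Some key words}: State-Space Models, Sequential Monte Carlo, Filter derivative, Filter stability, Foster--Lyapunov conditions, Recursive Maximum Likelihood.
\end{abstract}

\section{Introduction}

A state-space model consists of a hidden Markov chain $\{X_n\}_{n\ge0}$ on a measurable space $\X$ and of observations $\{Y_n\}_{n\ge0}$. The chain has initial law $\pi_\theta$ and transition kernel $P_\theta(x,dx')=f_\theta(x'|x)dx'$, where $dx$ is a $\sigma$-finite measure and $f_\theta$ is jointly measurable. Given the chain, the observations are independent with densities $g_\theta(\cdot|X_n)$. The law of $X_{0:n}$ given $Y_{0:n-1}=y_{0:n-1}$ is
\[
\Q_{\theta,n}(dx_{0:n})\propto\pi_\theta(dx_0)\prod_{k=1}^n g_\theta(y_{k-1}|x_{k-1})P_\theta(x_{k-1},dx_k).
\]
Its last marginal $\eta_{\theta,n}$ is the filter, and $\zeta_{\theta,n}=\nabla_\theta\eta_{\theta,n}$ is the filter derivative.

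\citet{PDS11} approximate $\zeta_{\theta,n}$ with $N$ particles by averaging, for each new particle, over all its possible ancestors. \citet[Theorems 3.1 and 3.2]{DDS} proved that this estimate has $\mathbb L_r$ error $\mathcal O(N^{-1/2})$ and bounded asymptotic variance, uniformly in time and in the observations. Their Assumption (A) requires $f_\theta$ and $g_\theta$ to be bounded above and away from zero, and the scores to be bounded. \citet{TD} showed that the bias is then uniformly $\mathcal O(1/N)$. \citet{OW} reduced the expected cost to $\mathcal O(N)$ and bounded the asymptotic variance of their estimate uniformly in time, although their non-asymptotic inequality has time-dependent constants. \citet{DC} proved non-asymptotic stability for smoothers of linear cost. All these stability results use two-sided bounds on $f_\theta$.

On non-compact spaces, asymptotic variances have been bounded by \citet{Whi} and \citet{DMO} for the particle filter, and by \citet{Jas} for backward smoothing. \citet{CDM} obtained time-uniform $\mathbb L_r$ bounds for Feynman--Kac particle models at a reduced rate, and \citet{DGJ} reached the rate $N^{-1/2}$ for time-homogeneous models. These works rely on local two-sided bounds on the transition density and do not treat the filter derivative.

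This paper gives a necessary and sufficient condition for the conclusions of \citet{DDS}. Under a drift condition, Theorem \ref{theo:main} shows that uniform $\mathbb L_r$ bounds, uniform consistency and uniformly bounded asymptotic variance are each equivalent to exponential forgetting of the exact filter. If the likelihood is bounded as in Assumption (A), this equivalence holds for \emph{every} transition density. We know of no earlier necessary condition in the literature, nor of a time-uniform bound for the derivative that dispenses with local bounds on $f_\theta$.

The proofs of \citet{DDS} and \citet{TD} bound the Dobrushin coefficient of each backward particle kernel. In our setting this coefficient may equal one. We follow instead the squared differences between the statistics carried by pairs of particles. Averaging over two possible ancestors reduces these differences whenever the transitions from the two ancestors overlap. Forgetting brings the pairs to a common law, and under that law any transitions that have densities must overlap.

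Section \ref{sec:alg} describes the algorithms and Section \ref{sec:stab} states the results. Section \ref{sec:app} applies them to parameter estimation and checks the assumptions in examples. The proofs are collected in the Appendix.

\subsection{Notation and definitions}

We fix $\theta$, drop it from the notation, and write $g_n=g(y_n|\cdot)$. Kernels act on functions to their right and on measures to their left. For a signed measure $\mu$, let $\|\mu\|=\sup_{|\varphi|\le1}|\mu(\varphi)|$. Put
\[
Q_n(x,dx')=g_{n-1}(x)P(x,dx'),\qquad Q_{k,n}=Q_{k+1}\cdots Q_n,\qquad \Phi_{k,n}(\mu)=\frac{\mu Q_{k,n}}{\mu Q_{k,n}(1)},
\]
with $Q_{n,n}=Id$ and $\Phi_n=\Phi_{n-1,n}$. Thus $\eta_n=\Phi_{0,n}(\pi)$. We normalize along the filter by setting $\gb_n=g_n/\eta_n(g_n)$, $\Qb_n=Q_n/\eta_{n-1}(g_{n-1})$ and
\[
\Qb_{k,n}=\Qb_{k+1}\cdots\Qb_n,\qquad h_{k,n}=\Qb_{k,n}(1),\qquad L_{k,n}\varphi=\Qb_{k,n}(\varphi-\eta_n(\varphi)).
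\]
Then $\eta_k\Qb_{k,n}=\eta_n$, the time $k$ marginal of $\Q_n$ is $h_{k,n}\eta_k$, and for $k\le j\le n$,
\begin{equation}\label{eq:L}
L_{k,n}=\Qb_{k,j}L_{j,n}=L_{k,j}L_{j,n},\qquad
L_{k,n}\varphi(x)=h_{k,n}(x)\,[\Phi_{k,n}(\delta_x)-\eta_n](\varphi).
\end{equation}

For $u\in\mathbb R^N$, let $\osc(u)=\max_{a,b}|u^a-u^b|$. The Dobrushin coefficient of a stochastic matrix $M$ is $\chi(M)=\frac12\max_{i,j}\sum_a|M(i,a)-M(j,a)|$. It lies in $[0,1]$, is submultiplicative, and satisfies $\osc(Mu)\le\chi(M)\osc(u)$. The symbols $\PP$, $\E$ and the $\mathbb L_r$ norm $\|\cdot\|_r$ refer to the particle system, with the observations held fixed.

\section{Computing the filter derivative}\label{sec:alg}

We treat one coordinate of $\theta$ at a time. The scores are $t_0=\nabla\log\pi$ and $t_k(x,x')=\nabla\log(g(y_{k-1}|x)f(x'|x))$ for $k\ge1$. Let $T_n=t_0(X_0)+\sum_{k=1}^nt_k(X_{k-1},X_k)$. When differentiation under the integral is allowed,
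\begin{equation}\label{eq:zeta}
\zeta_n(\varphi)=\Q_n\big(T_n\,[\varphi(X_n)-\eta_n(\varphi)]\big);
\end{equation}
see \citet[Section 2]{DDS}. We take (\ref{eq:zeta}) as the definition of $\zeta_n$ for arbitrary measurable functions $t_k$, which we continue to call scores.

Both algorithms below use the bootstrap particle filter. Draw $X_0^1,\dots,X_0^N$ independently from $\pi$, and write
\[
\eta_n^N=\frac1N\sum_{i=1}^N\delta_{X_n^i},\qquad w_n^a=\frac{g_n(X_n^a)}{N\eta_n^N(g_n)}.
\]
At time $n\ge1$, independently for each $i$, draw an index $A_n^i$ from the weights $w_{n-1}$ and then draw $X_n^i$ from $P(X_{n-1}^{A_n^i},\cdot)$. Given stochastic matrices $M_n$, set $\Tb_0^i=t_0(X_0^i)$ and
\begin{gather}
\Tb_n^i=\sum_{a=1}^NM_n(i,a)\big(\Tb_{n-1}^a+t_n(X_{n-1}^a,X_n^i)\big),\label{eq:update}\\
\tau_n^i=\Tb_n^i-\frac1N\sum_{j=1}^N\Tb_n^j,\qquad
\zeta_n^N(\varphi)=\frac1N\sum_{i=1}^N\tau_n^i\varphi(X_n^i).\nonumber
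\end{gather}

\medskip\noindent\textbf{Algorithm 1: All ancestors.} Take $M_n(i,a)\propto w_{n-1}^af(X_n^i|X_{n-1}^a)$.

\medskip\noindent\textbf{Algorithm 2: Two ancestors.} For each $i$, draw a second index $B_n^i$ from $w_{n-1}$, independently of the other draws. With $(a,b)=(A_n^i,B_n^i)$, take
\[
M_n(i,\cdot)=\frac{f(X_n^i|X_{n-1}^a)\,\delta_a+f(X_n^i|X_{n-1}^b)\,\delta_b}{f(X_n^i|X_{n-1}^a)+f(X_n^i|X_{n-1}^b)}.
\]

Algorithm 1 is the $\mathcal O(N^2)$ method of \citet{PDS11}. Algorithm 2 needs only $2N$ evaluations of $f$ per step. It averages over the outcome of one Barker step started at the true ancestor, and so is a variant of the MCMC backward kernels of \citet{BG} and \citet{DC}.

Let $\F_n$ be generated by all the variables drawn up to time $n$. Given $\F_{n-1}$, the triple $(A_n^i,B_n^i,X_n^i)$ has density $w_{n-1}^aw_{n-1}^bf(z|X_{n-1}^a)$ at $(a,b,z)$. Hence in Algorithm 2,
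\begin{equation}\label{eq:cond}
M_n(i,a)=\PP(A_n^i=a\mid\mathcal G_n^i),
\end{equation}
where $\mathcal G_n^i$ is generated by $\F_{n-1}$, $X_n^i$ and the \emph{unordered} pair $\{A_n^i,B_n^i\}$.

Given all the particle positions, the pairs $(A_n^i,B_n^i)$ are independent over $(n,i)$, because their joint density factorizes. By (\ref{eq:cond}), the conditional mean of the matrix $M_n$ of Algorithm 2 is then the matrix of Algorithm 1. Induction in (\ref{eq:update}) gives
\begin{equation}\label{eq:RB}
\zeta_n^{N,\,\mathrm{Alg.\,1}}(\varphi)=\E\big[\zeta_n^{N,\,\mathrm{Alg.\,2}}(\varphi)\bigm|\text{particle positions}\big].
\end{equation}
Every $\mathbb L_r$ bound for Algorithm 2 therefore holds for Algorithm 1.

\section{Stability of the particle estimates}\label{sec:stab}

Let $\mathbb Y$ be a set of observation sequences that is closed under the shift $(y_0,y_1,\dots)\mapsto(y_1,y_2,\dots)$, for example the set of all sequences. We may multiply $g(y|\cdot)$ by a positive constant depending on $y$, since this changes neither the filter nor the particles. Our standing assumption is the following.

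\medskip\noindent\textbf{(B)} There is a measurable $V:\X\to[1,\infty)$, with level sets $\X_R=\{V\le R\}$, such that the following hold with constants independent of $y\in\mathbb Y$ and $n$.
\begin{itemize}
\item[(B1)] $g_n\le1$, and $g_n$ is bounded away from zero on each $\X_R$.
\item[(B2)] For each integer $p\ge1$ there are $\lambda_p\in(0,1)$ and $b_p<\infty$ such that $\Phi_n(\mu)(V^p)\le\lambda_p\mu(V^p)+b_p$ for all probability measures $\mu$.
\end{itemize}
If the likelihood is bounded above and away from zero, then (B) holds with $V=1$, whatever $f$ is. Examples with unbounded $V$ are given in Section \ref{sec:ex}.

A \emph{moment class} is a set of probability measures of the form
\[
\K=\{\mu:\ \mu(V^p)\le c_p\text{ for all }p\ge1\},\qquad b_p/(1-\lambda_p)\le c_p<\infty.
\]
It is convex and is mapped into itself by each $\Phi_n$. When $V=1$, it is the set of all probability measures. Forgetting is measured by
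\[
\beta_n(\K)=\sup_{y\in\mathbb Y}\ \sup_{\mu,\nu\in\K}\|\Phi_{0,n}(\mu)-\Phi_{0,n}(\nu)\|.
\]
The scores may be unbounded. We only require integers $m_q$ such that
\begin{equation}\label{eq:S}
\pi(|t_0|^q)\le m_q,\qquad \int P(x,dx')|t_k(x,x')|^q\le m_qV(x)^{m_q}\qquad(k,q\ge1,\ x\in\X).
\end{equation}
Finally, with $F_n=(\varphi(X_n)-\eta_n(\varphi))(T_n-\Q_n(T_n))$, define
\begin{equation}\label{eq:sigma}
\phi_{k,n}(x)=h_{k,n}(x)\,\Q_n\big(F_n-\Q_n(F_n)\mid X_k=x\big),\qquad
\sigma_n^2(\varphi)=\sum_{k=0}^n\eta_k(\phi_{k,n}^2).
\end{equation}
This is the variance that appears in Theorem 3.2 of \citet{DDS}.

\begin{theo}\label{theo:main}
Assume (B). The following statements, each understood to hold for every moment class $\K$, are equivalent.
\begin{itemize}
\item[(i)] $n\beta_n(\K)\to0$ as $n\to\infty$.
\item[(ii)] $\beta_n(\K)\le C\rho^n$ for some $C<\infty$ and $\rho<1$.
\item[(iii)] For all $p,r\ge1$ and $(m_q)$ there is $C<\infty$ such that, for Algorithms 1 and 2,
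\[
\sqrt N\,\big\|\zeta_n^N(\varphi)-\zeta_n(\varphi)\big\|_r\le C
\]
for all $n\ge0$, $N\ge1$, $y\in\mathbb Y$, $\pi\in\K$, $|\varphi|\le V^p$ and scores satisfying (\ref{eq:S}).
\item[(iv)] For Algorithm 1, $\ \inf_{N\ge1}\sup\E|\zeta_n^N(\varphi)-\zeta_n(\varphi)|=0$.
\item[(v)] $\sup\sigma_n^2(\varphi)<\infty$.
\end{itemize}
In (iv) and (v) the supremum is over $n\ge0$, $y\in\mathbb Y$, $\pi\in\K$, $|\varphi|\le1$ and scores with $|t_k|\le1$.
\end{theo}

\begin{theo}\label{theo:clt}
Assume (B) and (\ref{eq:S}). Let $y\in\mathbb Y$, let $\pi$ belong to a moment class, and let $|\varphi|\le V^p$. For Algorithm 1 and each $n$, the variable $\sqrt N(\zeta_n^N-\zeta_n)(\varphi)$ converges in law to $\mathcal N(0,\sigma_n^2(\varphi))$ as $N\to\infty$. If (i) holds, then $\sigma_n(\varphi)$ is at most the constant in (iii) for $r=2$.
\end{theo}

The constant in (iii) depends on the model only through the constants in (B), the numbers $\beta_n$, and the constants of Lemma \ref{lem:overlap}. Under Assumption (A) of \citet{DDS} these can all be chosen independently of $\theta$, so their two theorems are recovered.

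Statements (iv) and (v) must range over a class of scores, since $\zeta_n^N=\zeta_n=0$ in a model that does not depend on $\theta$. We use all bounded scores, just as the constants of \citet{DDS} depend on the scores only through a uniform bound. The necessity proofs use only scores of the form $t_{k+1}(x,x')=s_k(x)$ with $k<n$ and $|s_k|\le1$. Such scores do arise in time-homogeneous models. It suffices to attach to each observation a label $(k,\pm)$ with conditional probability $(1\pm\epsilon s_k(x))/(2n)$, and to differentiate in $\epsilon$ at $0$.

The next example shows that $o(1/n)$ cannot be replaced by $\mathcal O(1/n)$ in (i). Let states and observations lie in $\{0,1\}$, and let
\[
f(0|0)=1,\qquad f(0|1)=\tfrac12,\qquad g_\theta(1|0)=\tfrac13,\qquad g_\theta(1|1)=\tfrac23e^\theta.
\]
At $\theta=0$, (B) holds with $V=1$. The odds $z_n=\eta_n(0)/\eta_n(1)$ satisfy $z_{n+1}=z_n+1$ if $y_n=1$, and $z_{n+1}=4z_n+1$ if $y_n=0$. Hence $\beta_n=2/(n+1)$. Now take $\pi=\delta_1$, $y_n\equiv1$ and $\varphi=1_{\{1\}}$. For general $\theta$ we have $z_n=\sum_{j<n}e^{-j\theta}$, so at $\theta=0$,
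\[
\zeta_n(\varphi)=\frac{n(n-1)}{2(n+1)^2}\longrightarrow\frac12.
\]
Almost surely all the particles are eventually absorbed at $0$, and from then on $\zeta_n^N(\varphi)=0$. Thus $\sup_n\E|\zeta_n^N(\varphi)-\zeta_n(\varphi)|\ge1/2$ for every $N$, although the filter forgets its initial law uniformly.

\section{Application to recursive parameter estimation}\label{sec:app}

\subsection{The gradient of the predictive likelihood}

Recursive maximum likelihood moves $\theta$ in the direction
\[
S_n=\nabla\log p(y_n|y_{0:n-1})=\eta_n\big(\gb_n\nabla\log g(y_n|\cdot)\big)+\zeta_n(\gb_n).
\]
The particle estimate of $S_n$ is $S_n^N=\sum_aw_n^a\big(\nabla\log g(y_n|X_n^a)+\tau_n^a\big)$.

\begin{cor}\label{cor:rml}
Assume (B), (i) and (\ref{eq:S}), let $\pi$ belong to a moment class, and suppose that $|\nabla\log g(y_n|\cdot)|\le CV^p$ for all $y\in\mathbb Y$ and $n$. Then for both algorithms and every $r\ge1$, $\sqrt N\|S_n^N-S_n\|_r$ is bounded uniformly in $n$, $N$ and $y\in\mathbb Y$.
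\end{cor}

\subsection{Examples}\label{sec:ex}

Forgetting can be checked with a local, multi-step mixing condition. Criteria of this type are well known \citep{DM04,Whi}. We prove the version below so that the examples are self-contained.

\begin{prop}\label{prop:M}
Assume (B). Suppose that there are $m\ge1$ and, for each $R$, a number $\epsilon_R\in(0,1]$ such that
\begin{equation}\label{eq:M}
Q_{0,m}(x,A)\ge\epsilon_RQ_{0,m}(x',A)\qquad(x,x'\in\X_R,\ A\subset\X_R,\ y\in\mathbb Y).
\end{equation}
Then (ii) holds.
\end{prop}

\paragraph{Transition densities with zeros.} Let the likelihood be bounded above and away from zero. Then (\ref{eq:M}) holds if $P^m(x,\cdot)\ge\epsilon P^m(x',\cdot)$ for some $m$ and $\epsilon>0$ and all $x,x'$. This covers every irreducible aperiodic finite chain, and a random walk on a torus whose steps are uniform on a small ball.

\paragraph{Autoregressive signals.} On $\mathbb R^d$, let $X_{n+1}=a(X_n)+W_{n+1}$, where $|a(x)|\le\gamma|x|+C$ for some norm and some $\gamma\in(0,1)$. Let the i.i.d.\ noise have a density and all exponential moments. Suppose that $ce^{-\alpha|x|}\le g_n(x)\le1$. For binary observations with a logistic link, this holds for all observation sequences. Take $V(x)=e^{s|x|}$ with $s>\alpha/(1-\gamma)$. By Jensen's inequality,
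\[
\Phi_n(\mu)(V^p)\le\mu(PV^p)\,\mu(1/g_{n-1})\le C_p\,\mu(V^p)^{\gamma+\alpha/(ps)}.
\]
The exponent is less than one, so (B) holds. If the noise density is continuous and positive, then (\ref{eq:M}) holds with $m=1$.

\paragraph{Stochastic volatility.} Let $X_{n+1}=\gamma X_n+\sigma W_{n+1}$ and $Y_n=se^{X_n/2}W_n'$, with independent standard Gaussian noises, a Gaussian initial law and $0\le\gamma<1$. This is the model simulated by \citet{DDS}, and it violates their assumptions. Let $\mathbb Y$ consist of the sequences with values in a fixed compact subset of $\mathbb R\setminus\{0\}$. After scaling, $g(y|\cdot)=e^{-U_y/2}$, where
\[
U_y(x)=x+(y/s)^2e^{-x}-\log\big((y/s)^2\big)-1\ge0.
\]
Choose $\alpha>1$ with $\alpha\gamma<1$, choose $\gamma'\in(\gamma,1)$, and let $V(x)=1+\max(x,0)+e^{-\alpha x}$. Then $U_y\le V+C$, and Minkowski's inequality gives $(PV^p)^{1/p}\le\gamma'U_y+C_p$. As in \citet{DGJ}, we use Chebyshev's covariance inequality, which gives $\mu(e^{-U_y/2}U_y^p)\le\mu(e^{-U_y/2})\mu(U_y^p)$. Therefore
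\[
\Phi_n(\mu)(V^p)^{1/p}\le\gamma'\mu(V^p)^{1/p}+C_p',
\]
and (B) follows. Condition (\ref{eq:M}) holds with $m=1$. The scores are polynomials in $x$, $x'$ and $e^{-x}$ with bounded coefficients, so they satisfy (\ref{eq:S}). Hence (iii) and Corollary \ref{cor:rml} apply.

\section{Conclusion}

Under (B), the particle approximation of the filter derivative is uniformly stable exactly when the filter forgets exponentially fast. No separate mixing condition on the backward kernels is needed, and two candidate ancestors per particle suffice.

Like those of \citet{DDS}, our bounds concern a fixed parameter value and are uniform over the observations. Assumption (B) may therefore restrict the range of the observations, as it does for stochastic volatility. We have not treated unbounded random observations in that model, for which the constants would have to depend on the data.

\section{Appendix}

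Throughout, (B) holds, $\K$ is a moment class with bounds $c_p$, $\pi\in\K$ and $y\in\mathbb Y$. The constants $C<\infty$, $c>0$ and $\rho\in(0,1)$ may change from line to line. They may depend on $\K$, on $(m_q)$ and on the exponents $p,q,r$, which we take to be integers. They do not depend on $y$, $\pi$, $\varphi$, $N$ or the time indices. Since $\mathbb Y$ is closed under the shift, a bound for a filter started at time $0$ also holds for one started at time $k$.

If $\mu(V)\le K$, then $\mu(\X_{2K})\ge1/2$, so by (B1) $\mu(g_n)$ has a positive lower bound depending only on $K$. In particular $g_n\le\gb_n\le C_0$ for a constant $C_0\ge1$.

The first three lemmas concern the exact filter.

\begin{lem}\label{lem:drift}
For each $p$ there are $\lambda\in(0,1)$ and $R$ such that $\Qb_nV^p\le\lambda V^p+C1_{\X_R}$.
\end{lem}

\begin{proof}
Apply (B2) to $\mu=(1-\epsilon)\eta_{n-1}+\epsilon\delta_x$. Since $\mu(\gb_{n-1})\le1+\epsilon C_0$,
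\[
\epsilon\Qb_nV^p(x)\le\mu(\gb_{n-1})\,\Phi_n(\mu)(V^p)\le(1+\epsilon C_0)\big(\lambda_p\epsilon V^p(x)+c_p\big).
\]
Choose $\epsilon$ and $\lambda$ with $(1+\epsilon C_0)\lambda_p<\lambda<1$, and then take $R$ large.
\end{proof}

For time-homogeneous absorbed processes, \citet{CV} showed that an integrable uniform rate of convergence implies an exponential one. The next lemma is a result of the same kind.

\begin{lem}\label{lem:stab}
Assume (i). Then (ii) holds. Moreover, there are functions $h_k$ with $\Qb_{k+1}h_{k+1}=h_k$ such that, for $|\varphi|\le V^p$,
\begin{equation}\label{eq:stab}
|L_{k,n}\varphi|\le C\rho^{n-k}V^p,\qquad|\Qb_{k,n}\varphi-h_k\eta_n(\varphi)|\le C\rho^{n-k}V^p.
\end{equation}
The functions $h_k$ and $h_{k,n}$ are at most $CV$, and are uniformly bounded away from zero on each $\X_R$.
\end{lem}

\begin{proof}
Take $\lambda,R$ from Lemma \ref{lem:drift}. Let $\K'$ be a moment class containing $\K$ and all $\delta_x$ with $x\in\X_R$, and write $\beta_j=\beta_j(\K')$. For $x\in\X_R$ and $m=n-k$, (i) gives
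\[
h_{k,n}(x)=\prod_{j=k}^{n-1}\Phi_{k,j}(\delta_x)(\gb_j)\le\exp\Big(C_0\sum_{j<m}\beta_j\Big)=m^{o(1)}.
\]
By the Cauchy--Schwarz inequality, $|(\mu-\nu)(\varphi)|^2\le\|\mu-\nu\|\,(\mu+\nu)(V^{2p})$. With (\ref{eq:L}), this gives $|L_{k,n}\varphi|\le\epsilon_m$ on $\X_R$, where $\epsilon_m=Cm^{o(1)}\beta_m^{1/2}\to0$.

Let $a_m$ be the supremum of $|L_{k,k+m}\varphi(x)|/V^p(x)$ over $x$, $k$, $y$, $\pi$ and $|\varphi|\le V^p$. Then $a_0<\infty$. Off $\X_R$ we use $L_{k,n}=\Qb_{k+1}L_{k+1,n}$ and Lemma \ref{lem:drift}, and obtain $a_m\le\max(\epsilon_m,\lambda a_{m-1})$. Hence $a_m\to0$. By (\ref{eq:L}) the sequence $a_m$ is submultiplicative, so the first bound in (\ref{eq:stab}) follows.

Next, $h_{k,n+1}-h_{k,n}=L_{k,n}\gb_n$. Thus $h_{k,n}\le CV$, and $h_{k,n}$ converges to a limit $h_k$ with $|h_{k,n}-h_k|\le C\rho^{n-k}V$. This gives the second bound in (\ref{eq:stab}), and $\Qb_{k+1}h_{k+1}=h_k$ by dominated convergence.

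For any $R$ and $x\in\X_R$, we have $h_{k,n}(x)=1/\eta_k(h'_{k,n})$, where $h'_{k,n}=Q_{k,n}(1)/Q_{k,n}(1)(x)$ is the same function for the filter started from $\delta_x$ at time $k$. The upper bound, applied in a larger moment class, gives $h'_{k,n}\le C_RV$. This proves the lower bounds.

Finally, for $\mu\in\K$ we now have $\mu(h_{0,n})\ge c$. So (ii) follows from the identity $[\Phi_{0,n}(\mu)-\eta_n](\varphi)=\mu(L_{0,n}\varphi)/\mu(h_{0,n})$.
\end{proof}

\begin{rem}\label{rem:stab}
In this proof, (ii) was deduced from the first bound in (\ref{eq:stab}) alone, used with $p=1$ for every moment class.
\end{rem}

Define the overlap of two transitions by
\[
J_R(x,x')=1_{\X_R}(x)1_{\X_R}(x')\int_{\X_R}\frac{f(z|x)f(z|x')}{f(z|x)+f(z|x')}\,dz\ \le1,
\]
where $0/0=0$.

\begin{lem}\label{lem:overlap}
Assume (i). There are $R$, $n_0$ and $\kappa>0$ such that $\eta_n^{\otimes2}(J_R)\ge\kappa$ for all $n\ge n_0$.
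\end{lem}

\begin{proof}
Replacing $dz$ by an equivalent measure, and rescaling $f$ accordingly, does not change $J_R$. So we may assume that $dz$ is a probability measure. Fix $x_0\in\X$. By (i) and (B1), there are $n_0$ and $C_1$ such that, for $n\ge n_0$ and all measurable $A$,
\[
\eta_n(A)\le\Phi_{n-n_0,n}(\delta_{x_0})(A)+\tfrac14\le C_1P^{n_0}(x_0,A)+\tfrac14.
\]
The sets $E_R=\{x\in\X_R:\int_{\X_R}(f(z|x)\wedge R)\,dz\ge\frac12\}$ increase to $\X$. Choose $R$ with $C_1P^{n_0}(x_0,E_R^c)\le1/4$, so that $\eta_n(E_R)\ge1/2$. Since $ab/(a+b)\ge(a\wedge R)(b\wedge R)/(2R)$ for $a,b\ge0$, Jensen's inequality gives
\[
\eta_n^{\otimes2}(J_R)\ge\frac1{2R}\int_{\X_R}\Big(\int_{E_R}\eta_n(dx)\,(f(z|x)\wedge R)\Big)^2dz\ge\frac1{32R}.\qedhere
\]
\end{proof}

We now turn to the particle filter. Let $\et_n^N=\Phi_n(\eta_{n-1}^N)$, with $\et_0^N=\pi$. Define the local sampling errors and the normalizing constants by
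\[
\Delta_n=\eta_n^N-\et_n^N,\qquad Z_{k,n}=\prod_{j=k}^{n-1}\eta_j^N(\gb_j).
\]
We write $\Os(\epsilon)$ for a random variable whose $\mathbb L_r$ norm is at most $C_r\epsilon$ for every $r$. By (B2), for $n>k$,
\begin{equation}\label{eq:mom}
\E\,\eta_k^N(V^q)\le c_q,\qquad \E[\eta_n^N(V^q)\mid\F_k]\le\lambda_q^{n-k}\eta_k^N(V^q)+c_q.
\end{equation}
Given $\F_{n-1}$, the particles at time $n$ are i.i.d.\ with law $\et_n^N$. For $|\varphi|\le V^p$ and $q\ge2$, the Marcinkiewicz--Zygmund inequality and (\ref{eq:mom}) therefore give
\begin{equation}\label{eq:MZ}
\Delta_n(\varphi)=\Os(N^{-1/2}),\qquad\E[|\Delta_n(\varphi)|^q\mid\F_k]\le CN^{-q/2}\eta_k^N(V^{pq})\quad(n>k).
\end{equation}
Also $Z_{k,j}\et_j^N=Z_{k,j-1}\eta_{j-1}^N\Qb_j$. This yields the usual martingale decomposition \citep{DM04}:
\begin{equation}\label{eq:mart}
Z_{k,n}\eta_n^N(\varphi)=\eta_k^N(\Qb_{k,n}\varphi)+\sum_{j=k+1}^nZ_{k,j}\Delta_j(\Qb_{j,n}\varphi).
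\end{equation}

The next two lemmas control $Z_{k,n}$ by keeping a fixed fraction of the particles in a level set of $V$. \citet{DGJ} use this device in the time-homogeneous case, with the ground state in place of $h_j$. Let $\ell=\lceil N^{1/8}\rceil$ and
\[
\Omega_j=\big\{\eta_j^N(V)\le c_1+2,\ |\Delta_j(h_j)|\le N^{-1/4}\big\},\qquad\Omega_{k,n}=\bigcap_{j=k}^n\Omega_j.
\]

\begin{lem}\label{lem:good}
Assume (i). For every $q\ge2$,
\begin{equation}\label{eq:good}
\PP(\Omega_j^c)\le CN^{-q/4},\qquad\PP(\Omega_j^c\mid\F_k)\le CN^{-q/4}\eta_k^N(V^q)\quad(j\ge k+\ell).
\end{equation}
Also $\|w_j^a\|_2\le C/N$. There is $N_0\ge2$ such that $c\le Z_{k,n}\le C$ on $\Omega_{k,n}$ whenever $N\ge N_0$ and $0\le n-k\le2\ell$.
\end{lem}

\begin{proof}
Iterating (B2) gives the two inequalities
\begin{align*}
\eta_j^N(V)&\le c_1+\sum_{i=0}^j\lambda_1^{j-i}|\Delta_i(V)|,\\
\eta_j^N(V)&\le c_1+\lambda_1^{j-k}\eta_k^N(V)+\sum_{i=k+1}^j\lambda_1^{j-i}|\Delta_i(V)|.
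\end{align*}
Now (\ref{eq:good}) follows from (\ref{eq:MZ}) and Markov's inequality, since $h_j\le CV$ and $(\lambda_1^\ell\eta_k^N(V))^q\le CN^{-q/4}\eta_k^N(V^q)$.

On $\Omega_j$ we have $\eta_j^N(g_j)\ge c$ and hence $w_j^a\le C/N$. Since $w_j^a\le1$ always, the bound on $\|w_j^a\|_2$ follows from (\ref{eq:good}) with $q=8$.

On $\Omega_j$, Lemma \ref{lem:stab} gives $c\le\eta_j^N(h_j)\le C$. The quantities $H_j=Z_{k,j}\eta_j^N(h_j)$ satisfy
\[
H_{j-1}/H_j=1-\Delta_j(h_j)/\eta_j^N(h_j).
\]
Since $\ell N^{-1/4}\to0$, we get $1/2\le H_n/H_k\le2$ on $\Omega_{k,n}$ for large $N$. This bounds $Z_{k,n}$ on both sides.
\end{proof}

\begin{lem}\label{lem:filter}
Assume (i). If $|\varphi|\le V^p$, then $(\eta_n^N-\eta_n)(\varphi)=\Os(N^{-1/2})$.
\end{lem}

\begin{proof}
By (\ref{eq:mom}) we may assume $N\ge N_0$. Let $k=\max(n-\ell,0)$ and apply (\ref{eq:mart}) to $\varphi-\eta_n(\varphi)$. On $\Omega_{k,n}$ this gives
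\[
|(\eta_n^N-\eta_n)(\varphi)|\le C|\eta_k^N(L_{k,n}\varphi)|+C\sum_{j=k+1}^n|\Delta_j(L_{j,n}\varphi)|.
\]
The sum is $\Os(N^{-1/2})$ by (\ref{eq:stab}) and (\ref{eq:MZ}). So is the first term, since it is $\Os(\rho^\ell)$ if $k>0$ and equals $C|\Delta_0(L_{0,n}\varphi)|$ if $k=0$. On $\Omega_{k,n}^c$, use the Cauchy--Schwarz inequality with (\ref{eq:mom}) and (\ref{eq:good}).
\end{proof}

The next two lemmas concern Algorithm 2, and the first of them is the main step of the proof. For $u\in\mathbb R^N$, put $D_q(u)=N^{-2}\sum_{a,b}|u^a-u^b|^q$.

\begin{lem}\label{lem:pair}
Assume (i). Let $u_k$ be an $\F_k$-measurable vector, and let $u_j=M_ju_{j-1}$ for $j>k$. If $N\ge N_0$ and $0\le n-k\le2\ell$, then
\[
\E[1_{\Omega_{k,n}}D_2(u_n)\mid\F_k]\le C\rho^{n-k}\,\frac{1_{\Omega_k}}{N^2}\sum_{a,b}(u_k^a-u_k^b)^2V(X_k^a)V(X_k^b).
\]
\end{lem}

\begin{proof}
All expectations in this proof are conditional on $\F_k$. For $j\ge k$, define a finite measure on $\X^2$ by
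\[
\Lambda_j(H)=\E\Big[1_{\Omega_{k,j}}\frac{Z_{k,j}^2}{N^2}\sum_{a,b}(u_j^a-u_j^b)^2H(X_j^a,X_j^b)\Big].
\]
Let $\Gamma_{j+1}=\Lambda_j\Qb_{j+1}^{\otimes2}-\Lambda_{j+1}$, and let $J=J_R$ be as in Lemma \ref{lem:overlap}.

\emph{Step 1.} We show that
\begin{equation}\label{eq:diss}
\Gamma_{j+1}\ge0,\qquad\Gamma_{j+1}(h_{j+1}\otimes h_{j+1})\ge c\,\Lambda_j(J).
\end{equation}
Write $A^i=A_{j+1}^i$ and, for $H\ge0$, $H^{12}=H(X_{j+1}^1,X_{j+1}^2)$. Since $Z_{k,j+1}w_j^a=Z_{k,j}\gb_j(X_j^a)/N$,
\[
\Lambda_j\Qb_{j+1}^{\otimes2}(H)=\E\big[1_{\Omega_{k,j}}Z_{k,j+1}^2(u_j^{A^1}-u_j^{A^2})^2H^{12}\big].
\]
Condition on $\mathcal G_{j+1}^1$ and $\mathcal G_{j+1}^2$. The variables $u_j^{A^1}$ and $u_j^{A^2}$ are then independent, and by (\ref{eq:cond}) their means are $u_{j+1}^1$ and $u_{j+1}^2$. Denote their variances by $v^1$ and $v^2$. The square in the last display may thus be replaced by $(u_{j+1}^1-u_{j+1}^2)^2+v^1+v^2$. On the other hand, by exchangeability,
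\[
\Lambda_{j+1}(H)\le\E\big[1_{\Omega_{k,j}}Z_{k,j+1}^2(u_{j+1}^1-u_{j+1}^2)^2H^{12}\big].
\]
Subtracting, we obtain
\begin{equation}\label{eq:Gamma}
\Gamma_{j+1}(H)\ge\E\big[1_{\Omega_{k,j}}Z_{k,j+1}^2(v^1+v^2)H^{12}\big]\ge0.
\end{equation}

Write $f_a=f(\cdot|X_j^a)$. If the first particle has candidate ancestors $\{a,b\}$, then $v^1=(u_j^a-u_j^b)^2f_af_b/(f_a+f_b)^2$, evaluated at $X_{j+1}^1$. Take $H=h_{j+1}\otimes h_{j+1}$. Integrating against $w_j^aw_j^bf_a$ and symmetrizing in $(a,b)$ gives
\[
\E[(v^1+v^2)H^{12}\mid\F_j]=\et_{j+1}^N(h_{j+1})\sum_{a,b}w_j^aw_j^b(u_j^a-u_j^b)^2\int\frac{f_af_b}{f_a+f_b}\,h_{j+1}\,dz.
\]
On $\Omega_j$, (B2) gives $\et_{j+1}^N(V)\le C$, and hence $\et_{j+1}^N(h_{j+1})\ge c$. Both $\gb_j$ and $h_{j+1}$ are bounded below on $\X_R$. Inserting these bounds in (\ref{eq:Gamma}) proves (\ref{eq:diss}).

\emph{Step 2.} Put $\alpha_j=\Lambda_j(h_j\otimes h_j)$ and $e_j=\Lambda_j(V\otimes V)$. Since $\Qb_{j+1}h_{j+1}=h_j$,
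\[
\alpha_j-\alpha_{j+1}=\Gamma_{j+1}(h_{j+1}\otimes h_{j+1})\ge c\,\Lambda_j(J).
\]
Let $m\ge n_0$ and $j'=j+m$. By (\ref{eq:stab}) and Lemma \ref{lem:overlap},
\[
\Qb_{j,j'}^{\otimes2}J\ge\kappa\,h_j\otimes h_j-C\rho^mV\otimes V.
\]
Also $J\le Ch_{j'}\otimes h_{j'}$, so that $\Qb_{i,j'}^{\otimes2}J\le Ch_i\otimes h_i$ for $i\le j'$. Therefore
\begin{align*}
c^{-1}(\alpha_{j'}-\alpha_{j'+1})\ge\Lambda_{j'}(J)
&=\Lambda_j(\Qb_{j,j'}^{\otimes2}J)-\sum_{i=j+1}^{j'}\Gamma_i(\Qb_{i,j'}^{\otimes2}J)\\
&\ge\kappa\alpha_j-C\rho^me_j-C(\alpha_j-\alpha_{j'}).
\end{align*}
As $\alpha_j$ is nonincreasing, this gives the first of the inequalities
\[
\alpha_{j+m+1}\le(1-c)\alpha_j+C\rho^me_j,\qquad e_{j+m+1}\le C\alpha_j+C\rho^me_j.
\]
The second follows from $\Lambda_{j'+1}\le\Lambda_j\Qb_{j,j'+1}^{\otimes2}$ and (\ref{eq:stab}). Here $c\in(0,1)$ and $C$ do not depend on $m$.

We combine the two inequalities as in the proof of Harris' theorem by \citet{HM}. Take $\gamma=c/(2C)$, and then $m$ so large that $(1+\gamma)C\rho^m\le\gamma(1-c/2)$. The quantity $\alpha_j+\gamma e_j$ then contracts by the factor $1-c/2$ every $m+1$ steps. Since $\alpha_k\le Ce_k$ and $e_{j+i}\le Ce_j$ for all $i\ge0$, we conclude that $e_n\le C\rho^{n-k}e_k$. The lemma follows because $V\ge1$ and $Z_{k,n}\ge c$ on $\Omega_{k,n}$.
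\end{proof}

Let $\chi_{k,n}=\chi(M_n\cdots M_{k+1})$. The largest weight is at least $1/N$. So at each step, with conditional probability at least $N^{-2N}$, all $2N$ indices drawn coincide and all rows of the matrix are equal. Hence, with no assumption on the model,
\begin{equation}\label{eq:coal}
\E\,\chi_{k,n}\le(1-N^{-2N})^{n-k}.
\end{equation}

\begin{lem}\label{lem:spread}
Assume (i) and (\ref{eq:S}). Then $\tau_n^i=\Os(1)$.
\end{lem}

\begin{proof}
Let $s_0=\Tb_0$ and $s_k^i=\sum_aM_k(i,a)t_k(X_{k-1}^a,X_k^i)$ for $k\ge1$. By (\ref{eq:cond}), Jensen's inequality and (\ref{eq:S}),
\[
\E|s_k^i|^q\le m_q\,\E\sum_aw_{k-1}^aV(X_{k-1}^a)^{m_q}\le C,
\]
where the last step uses $\|w_{k-1}^a\|_2\le C/N$ and (\ref{eq:mom}). Thus $s_k^i=\Os(1)$ and $\osc(s_k)=\Os(N)$ for all $k\ge0$.

We have $\Tb_n=\sum_{k=0}^nu_{k,n}$, where $u_{k,n}=M_n\cdots M_{k+1}s_k$. Fix $r\ge2$ and consider the seminorm $[u]=(\E D_r(u))^{1/r}$. By exchangeability and Jensen's inequality,
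\[
\|\tau_n^i\|_r\le[\Tb_n]\le\sum_{k=0}^n[u_{k,n}].
\]
Moreover,
\begin{equation}\label{eq:crude}
[u_{k,n}]\le\|\chi_{k,n}\osc(s_k)\|_r\le CN(\E\chi_{k,n})^{1/(2r)}.
\end{equation}
Together with (\ref{eq:coal}), this proves the bound for any finite set of values of $N$. We may therefore take $N$ large.

\emph{Terms with $n-k<2\ell$.} By (\ref{eq:cond}) and Jensen's inequality, for $H\ge0$,
\[
\E\Big[Z_{k,j+1}\sum_i|u_{k,j+1}^i|^qH(X_{j+1}^i)\Bigm|\F_j\Big]\le Z_{k,j}\sum_a|u_{k,j}^a|^q\,\Qb_{j+1}H(X_j^a).
\]
Iterating, and using $Z_{k,n}\ge c$ on $\Omega_{k,n}$, we get
\[
\E[1_{\Omega_{k,n}}D_q(u_{k,n})]\le C\,\E[|s_k^1|^qh_{k,n}(X_k^1)]\le C.
\]
For $q=2$, Lemma \ref{lem:pair} improves this bound to $C\rho^{n-k}$. Since $D_r\le(D_2D_{2r-2})^{1/2}$, it follows that $\E[1_{\Omega_{k,n}}D_r(u_{k,n})]\le C\rho^{(n-k)/2}$. By (\ref{eq:good}) and $D_r(u_{k,n})\le\osc(s_k)^r$, the complement of $\Omega_{k,n}$ contributes at most $CN^{-r}$. So $[u_{k,n}]\le C\rho^{(n-k)/(2r)}+C/N$, and these at most $2\ell$ terms have a bounded sum.

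\emph{Terms with $n-k\ge2\ell$.} Apply Lemma \ref{lem:pair} to each coordinate vector of $\mathbb R^N$, and use $\osc(u)\le ND_2(u)^{1/2}$. This gives
\[
\E[1_{\Omega_{j,j+\ell}}\chi_{j,j+\ell}\mid\F_j]\le CN^2\rho^{\ell/2}.
\]
Let $q=48r$ and $U_j=\eta_j^N(V^q)\ge1$. Since $\chi_{j,j+2\ell}\le\chi_{j+\ell,j+2\ell}$, (\ref{eq:good}) yields
\[
\E[\chi_{j,j+2\ell}\mid\F_j]\le CN^2\rho^{\ell/2}+C(\ell+1)N^{-q/4}U_j\le CN^{-q/5}U_j.
\]
The left side is also at most $1$. By the Cauchy--Schwarz inequality and (\ref{eq:mom}), for large $N$,
\begin{align*}
\E[\chi_{j,j+2\ell}U_{j+2\ell}^{1/2}\mid\F_j]
&\le\E[\chi_{j,j+2\ell}\mid\F_j]^{1/2}\big(\lambda_q^{2\ell}U_j+c_q\big)^{1/2}\\
&\le\big(\lambda_q^\ell+CN^{-q/10}\big)U_j^{1/2}\le N^{-4r}U_j^{1/2}.
\end{align*}
Iterating over consecutive blocks of length $2\ell$ gives $\E\chi_{k,n}\le CN^{-4r\lfloor(n-k)/(2\ell)\rfloor}$. By (\ref{eq:crude}), the sum of these terms is at most $C\ell N\sum_{j\ge1}N^{-2j}\le C$.
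\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Statements (i) and (ii) are equivalent by Lemma \ref{lem:stab}, and (iii) clearly implies (iv). Statement (iii) implies (v) by Fatou's lemma and the convergence in Theorem \ref{theo:clt}, which is proved independently in Section \ref{sec:clt}. Three implications remain.

\subsubsection*{(i) implies (iii)}

By (\ref{eq:RB}) it suffices to treat Algorithm 2. Let $\psi=\varphi-\eta_n(\varphi)$ and $\dot Q_n(x,dx')=\Qb_n(x,dx')t_n(x,x')$. From (\ref{eq:zeta}), for $n\ge1$,
\begin{equation}\label{eq:rec}
\zeta_n(\varphi)=\zeta_{n-1}(L_{n-1,n}\varphi)+\eta_{n-1}(\dot Q_n\psi).
\end{equation}
Put $\xi^i=\Tb_n^i-N^{-1}\sum_a\Tb_{n-1}^a=(M_n\tau_{n-1})^i+s_n^i$. By Lemmas \ref{lem:good} and \ref{lem:spread},
\[
\E|(M_n\tau_{n-1})^i|^q\le\E\sum_aw_{n-1}^a|\tau_{n-1}^a|^q\le C,
\]
so $\xi^i=\Os(1)$. Given $\F_{n-1}$, the pairs $(\xi^i,X_n^i)$ are i.i.d. The Marcinkiewicz--Zygmund inequality and Lemma \ref{lem:filter} therefore give
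\[
\zeta_n^N(\varphi)=\frac1N\sum_i\xi^i\psi(X_n^i)-\Big(\frac1N\sum_i\xi^i\Big)\eta_n^N(\psi)=I+\Os(N^{-1/2}),
\]
where $I=\E[\xi^1\psi(X_n^1)\mid\F_{n-1}]=\Os(1)$. By (\ref{eq:cond}),
\[
\eta_{n-1}^N(\gb_{n-1})\,I=\zeta_{n-1}^N(L_{n-1,n}\varphi)+\eta_{n-1}^N(\dot Q_n\psi).
\]
By (\ref{eq:S}) and the Cauchy--Schwarz inequality, $|\dot Q_n\psi|\le CV^{p'}$ for some $p'$. Apply Lemma \ref{lem:filter} to $\gb_{n-1}$ and to $\dot Q_n\psi$, and subtract (\ref{eq:rec}). We obtain
\[
R_n(\varphi):=(\zeta_n^N-\zeta_n)(\varphi)-(\zeta_{n-1}^N-\zeta_{n-1})(L_{n-1,n}\varphi)=\Os(N^{-1/2}),
\]
uniformly over $|\varphi|\le V^p$. The same bound holds for $R_0=\zeta_0^N-\zeta_0$, on taking $\xi^i=t_0(X_0^i)$.

Each $R_k$ is linear and vanishes on constants. By (\ref{eq:L}) and (\ref{eq:stab}),
\[
\|(\zeta_n^N-\zeta_n)(\varphi)\|_r=\Big\|\sum_{k=0}^nR_k(L_{k,n}\varphi)\Big\|_r\le\frac C{\sqrt N}\sum_{k=0}^n\rho^{n-k},
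\]
which proves (iii).

\subsubsection*{(iv) implies (i)}

We first set up notation for both necessity proofs. Fix $n$, $y$, $|\varphi|\le1$ and $\mu,\nu\in\K$. Let $\Q^\mu$ and $\Q^\nu$ be the measures $\Q_n$ for the initial laws $\mu$ and $\nu$. We must bound $d=(\Q^\mu-\Q^\nu)(\varphi(X_n))$, and we may assume that $d\ge0$.

Before normalization, $\Q_n$ is linear in the initial law. So for each $a\in(0,1)$ there is a convex combination $\pi_a\in\K$ of $\mu$ and $\nu$ whose path measure is
\[
\Q^a=a\Q^\mu+(1-a)\Q^\nu.
\]
The conditional law of $X_{k+1:n}$ given $X_k$ is the same under all these measures. With $\pi=\pi_{1/2}$, let
\[
\psi_k(x)=\frac{L_{k,n}\varphi(x)}{h_{k,n}(x)}=\Q^{1/2}(\varphi(X_n)\mid X_k=x)-\eta_n(\varphi).
\]
Then
\begin{equation}\label{eq:d}
(\Q^\mu-\Q^\nu)(\psi_k(X_k))=d\qquad(0\le k\le n).
\end{equation}

Now let $\epsilon>0$, and choose $N$ such that the supremum in (iv) is at most $\epsilon$. Choose $m$ with $2\sum_{j\ge m}(1-N^{-2N})^j\le\epsilon$. For $n>m$, take $t_{k+1}(x,x')=\operatorname{sign}\psi_k(x)$ for $0\le k<n-m$, and let all other scores be zero. For Algorithm 2,
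\[
|\zeta_n^N(\varphi)|\le\osc(\Tb_n)\le2\sum_{k\le n-m}\chi_{k,n}.
\]
By (\ref{eq:coal}) and (\ref{eq:RB}), $\E|\zeta_n^N(\varphi)|\le\epsilon$ for both algorithms. Hence $|\zeta_n(\varphi)|\le2\epsilon$. But by (\ref{eq:zeta}) and (\ref{eq:d}),
\[
\zeta_n(\varphi)=\sum_{k<n-m}\Q^{1/2}(|\psi_k(X_k)|)\ge(n-m)\,d/2.
\]
So $\beta_n(\K)\le4\epsilon/(n-m)$, where $m$ does not depend on $n$. Since $\epsilon$ is arbitrary, (i) follows.

\subsubsection*{(v) implies (i)}

Let $n\ge8$. Choose the scores so that $T_n=\sum_{n/4<j\le n/2}s_j(X_j)$, for functions $|s_j|\le1$ to be specified. This sum has at least $n/8$ terms. Put $d_T=(\Q^\mu-\Q^\nu)(T_n)$, and let $F^a$ be the functional $F_n$ for the initial law $\pi_a$. Expanding the product gives
\begin{equation}\label{eq:Fa}
(\Q^\mu-\Q^\nu)(F^a)=\operatorname{Cov}_{\Q^\mu}(T_n,\varphi(X_n))-\operatorname{Cov}_{\Q^\nu}(T_n,\varphi(X_n))+(1-2a)\,d_T\,d.
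\end{equation}

Let $a\in\{1/4,3/4\}$, so that $\Q^\mu+\Q^\nu\le4\Q^a$. For $k\le n/4$, the functional $F^a$ depends only on $X_{k+1:n}$. Conditioning on $X_k$ therefore gives
\[
|(\Q^\mu-\Q^\nu)(F^a)|\le4\,\Q^a\big(\big|\Q^a(F^a-\Q^a(F^a)\mid X_k)\big|\big)=4\,\eta_k(|\phi_{k,n}|),
\]
where the right side is computed for $\pi_a$. Square this inequality and sum over $k\le n/4$. By (v), the left side is at most $Cn^{-1/2}$. Subtracting the two instances of (\ref{eq:Fa}) gives
\begin{equation}\label{eq:dd}
|d_T|\,d\le Cn^{-1/2}.
\end{equation}

We use (\ref{eq:dd}) twice. First take $s_j=\psi_j/2$. By (\ref{eq:d}), $d_T\ge nd/16$. Hence, for every moment class, $\beta_n\le Cn^{-3/4}$.

To improve this rate, take $\lambda,R$ from Lemma \ref{lem:drift} with $p=1$. Fix $\epsilon\in(0,1/4)$ such that $C_0^\epsilon\lambda^{1/2-\epsilon}<1$, and let $m=\lceil\epsilon n\rceil$. Apply the bound just proved in a moment class containing $\K$ and all $\delta_x$ with $x\in\X_R$. It gives $|\psi_j|\le\vartheta:=Cn^{-3/4}$ on $\X_R$ for all $j\le n-m$. We claim that
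\[
|L_{j,n}\varphi|\le\vartheta h_{j,n}+2C_0^m\lambda^{n-m-j}V\qquad(j\le n-m).
\]
For $j=n-m$ this holds because $h_{n-m,n}\le C_0^m$. For smaller $j$ it holds on $\X_R$ by the bound on $\psi_j$. Off $\X_R$ it follows by applying $\Qb_{j+1}$ to the claim at $j+1$.

The time $j$ marginal of $\Q^{1/2}$ is $h_{j,n}\eta_j$. So for $j\le n/2$, the claim and the choice of $\epsilon$ give
\[
\Q^{1/2}\big((|\psi_j(X_j)|-\vartheta)_+\big)\le C\rho^n.
\]
Now take $s_j=\max(-1,\min(1,\psi_j/\vartheta))$. By (\ref{eq:d}), each term of $d_T$ is at least $(d-C\rho^n)/\vartheta$. Either $d\le2C\rho^n$, or $d_T\ge nd/(16\vartheta)$. In the second case (\ref{eq:dd}) gives $d^2\le C\vartheta n^{-3/2}$. Thus $\beta_n(\K)\le Cn^{-9/8}$, which implies (i). \qed

\subsection{Proof of Theorem \ref{theo:clt}}\label{sec:clt}

The bound on $\sigma_n(\varphi)$ follows from the convergence, (iii) and Fatou's lemma. We prove the convergence without assuming (i). Here $n$ is fixed and constants may depend on it.

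Write $Z_k=Z_{0,k}\le C_0^k$. Since $Z_k\et_k^N=Z_{k-1}\eta_{k-1}^N\Qb_k$, the random measures $Z_k\eta_k^N$ and $Z_k\et_k^N$ both have mean $\eta_k$. By (\ref{eq:MZ}), (\ref{eq:mart}) and Lemma \ref{lem:drift}, their errors on functions bounded by $V^p$ are $\Os(N^{-1/2})$. In particular $Z_k\to1$ in probability. By truncation, $\eta_k^N(u)$ and $\et_k^N(u)$ converge in probability to $\eta_k(u)$ for every $u\in\mathbb L_1(\eta_k)$. Similarly, if $\int\eta_k(|H(\cdot,z)|)\,dz<\infty$, then
\begin{equation}\label{eq:LLN}
\E\int\big|(Z_k\eta_k^N-\eta_k)(H(\cdot,z))\big|\,dz\longrightarrow0.
\end{equation}
Indeed, this is clear when $H$ is bounded and vanishes for $z$ outside a set of finite measure. The general case follows by approximation in $\mathbb L_1(\eta_k\otimes dz)$ and unbiasedness.

In Algorithm 1, $\Tb_k^i=\Tb_k^N(X_k^i)$ for an $\F_{k-1}$-measurable function $\Tb_k^N$. Let $\Tb_k^\infty(z)=\Q_k(T_k\mid X_k=z)$ and $\varepsilon_k=\Tb_k^N-\Tb_k^\infty$, so that $\varepsilon_0=0$. Put
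\[
H(x,z)=\gb_{k-1}(x)f(z|x)\big(\Tb_{k-1}^\infty(x)+t_k(x,z)-\Tb_k^\infty(z)\big).
\]
This function is integrable, and $\eta_{k-1}(H(\cdot,z))=0$ for almost every $z$. By (\ref{eq:update}),
\[
Z_k\et_k^N(dz)\,\varepsilon_k(z)=Z_{k-1}\eta_{k-1}^N\big(\gb_{k-1}f(z|\cdot)\varepsilon_{k-1}+H(\cdot,z)\big)\,dz.
\]
Induction and (\ref{eq:LLN}) give $\E[Z_k\et_k^N(|\varepsilon_k|)]\to0$. Jensen's inequality in (\ref{eq:update}), together with (\ref{eq:S}), shows by induction that $\E[Z_k\et_k^N(|\Tb_k^N|^q)]$ is bounded in $N$ for every $q$. The same holds for $\Tb_k^\infty$ and $V$ by unbiasedness. H\"older's inequality now gives
\begin{equation}\label{eq:eps}
\et_k^N(\varepsilon_k^2V^{2p})\longrightarrow0\quad\text{in probability}.
\end{equation}

By the Markov property of $\Q_n$, we can write $\phi_{k,n}=\Tb_k^\infty L_{k,n}\varphi+r_k$, where
\[
r_n=-\Q_n(T_n)L_{n,n}\varphi-\zeta_n(\varphi),\qquad r_{k-1}=\Qb_kr_k+\dot Q_kL_{k,n}\varphi.
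\]
Let $\phi_{k,n}^N=\Tb_k^NL_{k,n}\varphi+r_k$. By (\ref{eq:update}), $Z_k\et_k^N(\phi_{k,n}^N)=Z_{k-1}\eta_{k-1}^N(\phi_{k-1,n}^N)$. Also $\pi(\phi_{0,n})=0$. Telescoping gives
\[
(\zeta_n^N-\zeta_n)(\varphi)=\sum_{k=0}^n\frac{Z_k}{Z_n}\Delta_k(\phi_{k,n}^N)-\big(\eta_n^N(\Tb_n^N)-\Q_n(T_n)\big)\,(\eta_n^N-\eta_n)(\varphi).
\]
In the last term, the first factor tends to zero in probability and the second is $\mathcal O_\PP(N^{-1/2})$. By (\ref{eq:eps}) and the conditional Chebyshev inequality, $\sqrt N\Delta_k(\phi_{k,n}^N-\phi_{k,n})\to0$ in probability.

Given $\F_{k-1}$, the variable $\sqrt N\Delta_k(\phi_{k,n})$ is a normalized sum of centered i.i.d.\ terms. Their variance tends to $\eta_k(\phi_{k,n}^2)$ in probability, and their third absolute moment is bounded in probability. The conditional characteristic functions therefore converge in probability to Gaussian ones. By successive conditioning, these $n+1$ variables converge jointly to independent centered Gaussian variables with variances $\eta_k(\phi_{k,n}^2)$. Slutsky's lemma completes the proof. \qed

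\subsection{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Corollary \ref{cor:rml}]
By (\ref{eq:RB}) it suffices to treat Algorithm 2. Jensen's inequality and Lemmas \ref{lem:good} and \ref{lem:spread} give $S_n^N=\Os(1)$. Moreover,
\[
S_n^N=\eta_n^N\big(\gb_n\nabla\log g(y_n|\cdot)\big)+\zeta_n^N(\gb_n)+S_n^N\big(1-\eta_n^N(\gb_n)\big).
\]
Apply Lemma \ref{lem:filter} and (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
Write $S=\Qb_{k,k+m}$, $\eta=\eta_k$ and $\eta'=\eta S$. By Lemma \ref{lem:drift}, $SV^2\le CV^2$, and $SV\le\lambda V$ off $\X_{R_0}$ for some $\lambda<1$ and $R_0\ge2c_1$. Let $\eta'(\psi)=0$, and put
\[
a=\sup|\psi|/V,\qquad b=\eta'(|\psi|),\qquad a'=\sup|S\psi|/V,\qquad b'=\eta(|S\psi|).
\]
For $R\ge R_0$ we have $\eta(\X_R)\ge1/2$. So (\ref{eq:M}) gives $S(x,A)\le2\epsilon_R^{-1}\eta'(A)$ for $x\in\X_R$ and $A\subset\X_R$. On $\X_{R_0}$ it follows that $S|\psi|\le2b/\epsilon_R+CR_0^2a/R$. Choosing $R$ large, we obtain a constant $K$ such that
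\[
a'\le\lambda a+Kb.
\]

Now let $R\ge R_0$ be arbitrary again. We have $\eta'(\psi_\pm)=b/2$. For $x\in\X_R$, (\ref{eq:M}) and the bounds on second moments give
\[
S\psi_\pm(x)\ge\epsilon_R\,\eta\big(1_{\X_R}S(\psi_\pm1_{\X_R})\big)\ge\epsilon_R(b/2-Ca/R).
\]
Since $|S\psi|=S|\psi|-2\min(S\psi_+,S\psi_-)$, it follows that $b'\le b-\epsilon_R(b/2-Ca/R)$. With $\gamma=\epsilon_R/(4K)$,
\[
b'+\gamma a'\le(1-\epsilon_R/4)\,b+(\lambda+4KC/R)\,\gamma a.
\]
For large $R$, both factors are less than one. Iterating over blocks of length $m$, and using Lemma \ref{lem:drift} for the remaining steps, gives the first bound in (\ref{eq:stab}) with $p=1$. By Remark \ref{rem:stab}, (ii) holds.
\end{proof}

\end{document}
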